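\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\diag}{diag}

\subjclass[2020]{Primary: 46B03; Secondary: 46B20, 46B25}
\keywords{Primary Banach space, uniform primary factorisation property,
Rosenthal's lemma, cotype}

\begin{document}

\title[Primariness of sums by disjointification]{Primariness of $\ell_1$-,
$c_0$- and $\ell_\infty$-sums by disjointification}
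\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Acuaviva's theorems that the uniform primary
factorisation property (UPFP) of a Banach space $X$ is inherited by
$\ell_1(X)$, $c_0(X)$ and $\ell_\infty(X)$ under cotype or self-similarity
hypotheses. One application of Kupka's disjointification argument replaces all
the upper- and lower-triangular reductions of the original proof. The same
argument yields the UPFP of $\ell_1(\Gamma,L_1[0,1])$ and of $C[0,1]^*$, without
Kalton's representation theorem or Hajnal's free set theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and organisation}

A Banach space $X$ is \emph{primary} if $X\simeq Y\oplus Z$ forces $Y\simeq X$
or $Z\simeq X$. The usual way to establish this is to factor the identity of $X$
through $T$ or $I-T$, for an arbitrary operator $T$ on $X$, and then to use
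Pe{\l}czy\'nski's decomposition method. If the factorisation constant can be
chosen independently of $T$, then $X$ has the \emph{uniform primary
factorisation property} (UPFP). Its history is surveyed in \cite{AK}.

The purpose of this paper is to give a short proof of the following two results
of Acuaviva \cite[Theorems 1.1 and 1.2]{A}.

\begin{theorem}\label{th:one}
Let $X$ have the UPFP, and assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $X\simeq c_0(X)$, or $X\simeq\ell_p(X)$ for some $1\leq p\leq\infty$;
\item $X^*$ has finite cotype.
\end{enumerate}
Then $\ell_1(X)$ has the UPFP and is primary.
\end{theorem}

\begin{theorem}\label{th:two}
Let $X$ have the UPFP, and assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $X\simeq\ell_p(X)$ for some $1\leq p<\infty$;
\item $X$ has finite cotype.
\end{enumerate}
Then $c_0(X)$ and $\ell_\infty(X)$ have the UPFP and are primary.
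\end{theorem}

In \cite{A}, an operator is brought close to diagonal form by treating the
entries above and below the diagonal separately. This takes eight triangular
reductions, one for each triangle, type of sum and type of hypothesis, which are
then combined into four diagonal reductions. Here the whole off-diagonal part is
removed in one step, by the same argument in every case. The order of the index
set plays no role, and no summable sequence of errors is needed. In particular,
an operator on $\ell_\infty(X)$ never has to be recovered from its matrix.

Countability plays no role either, so we also obtain the remaining theorem of
that paper, \cite[Theorem 1.6]{A}. Its original proof is a separate argument
based on Kalton's representation theorem and Hajnal's free set theorem. We write
$L_1=L_1[0,1]$.

\begin{theorem}\label{th:three}
The space $\ell_1(\Gamma,L_1)$ has the UPFP for any set $\Gamma$. The space
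$C[0,1]^*$ has the UPFP and is primary.
\end{theorem}

The ingredients of our proof have clear antecedents. Lemma~\ref{lem:kupka} is
Kupka's proof \cite{Ku} of Rosenthal's disjointification lemma \cite{R}, written
so that it does not mention measures. Drewnowski adapted Kupka's ideas to
operators on $\ell_\infty(\Gamma)$ in \cite{D1}, and treated operators on
vector-valued $\ell_\infty$-spaces in \cite{D2}. The averaging over signs in
Lemma~\ref{lem:signs} is standard and is also used in \cite[Sections 3 and 4]{A},
and our passage from a diagonal operator to a factorisation is the same as in
\cite[Section 5]{A}. Our contribution is the observation that a single
application of Kupka's argument gives every diagonal reduction required. No
result of \cite{A} is assumed.

\subsection{Organisation and proof strategy}

Consider an operator on a sum with the supremum norm. Under the hypotheses of
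Theorem~\ref{th:two}, a row of this operator cannot be large on many disjoint
sets of coordinates. In the self-similar case, we allow the row to be followed
by a projection onto an inner coordinate. Kupka's argument converts this bound
into a set of coordinates on which all rows are small off the diagonal. For
$\ell_1$-sums we apply the same statement to the adjoint.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:rows} contains
the reduction of rows. Theorems~\ref{th:one} and~\ref{th:two} are deduced in
Section~\ref{sec:main}, and Theorem~\ref{th:three} in Section~\ref{sec:L1}.
Section~\ref{sec:final} comments on the scope of the method.

\section{Notation and preliminary results}\label{sec:notation}

Scalars are real or complex, operators are bounded and linear, and $B_X$ is the
closed unit ball of $X$. We write $\E$ for the average over all signs
$\theta\in\{-1,1\}^N$. A space $W$ has \emph{finite cotype} if there are
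$2\leq q<\infty$ and $c>0$ such that
\[
\sum_{k=1}^N\norm{w_k}^q\leq c^q\,\E\Bigl\|\sum_{k=1}^N\theta_kw_k\Bigr\|^q
\qquad(N\in\N,\ w_1,\dots,w_N\in W).
\]

\begin{definition}
The identity $I_X$ \emph{factors through} an operator $T$ \emph{with constant}
$C$ if $\Phi T\Psi=I_X$ for some operators with $\norm{\Phi}\norm{\Psi}\leq C$.
The space $X$ has the \emph{$C$-PFP} if, for each operator $T$ on $X$, this
holds for $T$ or for $I_X-T$. It has the \emph{UPFP} if it has the $C$-PFP for
some $C\geq1$.
\end{definition}

Conjugating by an isomorphism shows that the UPFP is an isomorphic invariant.

\begin{definition}
A \emph{copy of $X$ in $Y$} is a pair $(U,V)$ of contractions $U\colon Y\to X$
and $V\colon X\to Y$ such that $UV=I_X$.
\end{definition}

Throughout, $E$ is one of $\ell_1$, $c_0$ and $\ell_\infty$. The $E$-sum of
copies of $X$ indexed by a set $\Gamma$ is $E(\Gamma,X)$, and $E(X)=E(\N,X)$. In
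any direct sum, $P_\gamma$ and $J_\gamma$ are the coordinate projection and
embedding, and $\Pi_A$ is the projection which sets the coordinates outside $A$
equal to zero. A \emph{diagonal} operator $\diag(D_\gamma)$ acts by
$(x_\gamma)\mapsto(D_\gamma x_\gamma)$.

When $\Gamma$ is infinite, we call a subset of $\Gamma$ \emph{large} if it has
cardinality $|\Gamma|$. Every large set can be partitioned into $|\Gamma|$ large
sets. If a large set is the union of two sets, then one of them is large.

We use Pe{\l}czy\'nski's decomposition method \cite{P} in the following form. If
$Z\simeq E(Z)$, and a complemented subspace $Z_0$ of $Z$ has a complemented
subspace isomorphic to $Z$, then $Z_0\simeq Z$.

\section{Reduction of rows}\label{sec:rows}

\subsection{The combinatorial step}

\begin{lemma}[Kupka's argument]\label{lem:kupka}
Let $\Gamma$ be an infinite set and $N\in\N$. For each $\gamma\in\Gamma$, let
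certain subsets of $\Gamma$ be called \emph{bad for $\gamma$}, in such a way
that among any $N$ pairwise disjoint sets at least one is not bad for $\gamma$.
Then there is a large set $H$ such that, for every $\gamma\in H$, the set
$H\setminus\{\gamma\}$ is not bad for $\gamma$.
\end{lemma}

\begin{proof}
Suppose that there is no such set. We show by induction on $n$ that every large
set $H$ contains a point $\gamma$ and $n$ pairwise disjoint subsets which are bad
for $\gamma$. For $n=N$ this is a contradiction.

The case $n=0$ is trivial. Assume the claim for $n$, and partition a large set
$H$ into large sets $H_i$, $i\in\Gamma$. Each $H_i$ contains a point $\gamma_i$
and $n$ pairwise disjoint subsets which are bad for $\gamma_i$. The set
$G=\{\gamma_i:i\in\Gamma\}$ is large, so by our supposition
$G\setminus\{\gamma_i\}$ is bad for $\gamma_i$ for some $i$. This set is disjoint
from $H_i$. Hence $H$ has $n+1$ pairwise disjoint subsets which are bad for
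$\gamma_i$.
\end{proof}

\subsection{The geometric step}

Cotype and self-similarity enter the proof only through the following property.

\begin{definition}\label{def:selective}
A family $\mathcal Q$ of operators with domain $W$ is \emph{selective} if for
each $\varepsilon>0$ there is $N\in\N$ with the following property. Whenever
$K_1,\dots,K_N\subseteq W$ satisfy $K_k=-K_k$ and $K_1+\dots+K_N\subseteq B_W$,
there are $k\leq N$ and $Q\in\mathcal Q$ such that $\norm{Qw}\leq\varepsilon$
for all $w\in K_k$.
\end{definition}

\begin{lemma}[Averaging over signs]\label{lem:signs}
Let $W$ be a Banach space.
\begin{enumerate}[label=(\alph*)]
\item If $W$ has finite cotype, then $\{I_W\}$ is selective.
\item If $1\leq q<\infty$ and the operators $Q_1,Q_2,\dots$ satisfy
$\sum_k\norm{Q_kw}^q\leq\norm{w}^q$ for all $w\in W$, then $\{Q_k:k\in\N\}$ is
selective.
\end{enumerate}
\end{lemma}

\begin{proof}
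In case (a), put $Q_k=I_W$ for all $k$. Suppose that the conclusion of
Definition~\ref{def:selective} fails for $\varepsilon$ and $K_1,\dots,K_N$. It
suffices to bound $N$ in terms of $\varepsilon$. Choose $w_k\in K_k$ with
$\norm{Q_kw_k}>\varepsilon$, and note that $w_\theta=\sum_{k=1}^N\theta_kw_k$
belongs to $B_W$ for all signs $\theta$. In case (a), the cotype inequality
gives $N\varepsilon^q\leq c^q$. In case (b), we have
$Q_kw_k=\E\,\theta_kQ_kw_\theta$, so convexity gives
\[
N\varepsilon^q\leq\sum_{k=1}^N\E\norm{Q_kw_\theta}^q
\leq\E\norm{w_\theta}^q\leq1.\qedhere
\]
\end{proof}

The two steps fit together as follows.

\begin{proposition}[Reduction of rows]\label{prop:rows}
Let $\mathcal Q$ be a selective family on $W$, let $\Gamma$ be infinite, and let
$E=c_0$ or $E=\ell_\infty$. For every operator $T$ on $E(\Gamma,W)$ and every
$\varepsilon>0$, there are a large set $H$ and $Q_\gamma\in\mathcal Q$ such that
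\[
\norm{Q_\gamma P_\gamma T\,\Pi_{H\setminus\{\gamma\}}}\leq\varepsilon
\qquad(\gamma\in H).
\]
\end{proposition}

\begin{proof}
By scaling, assume that $\norm{T}\leq1$, and take $N$ from
Definition~\ref{def:selective}. Call $A\subseteq\Gamma$ bad for $\gamma$ if
$\norm{QP_\gamma T\Pi_A}>\varepsilon$ for all $Q\in\mathcal Q$. If
$A_1,\dots,A_N$ are pairwise disjoint, then the symmetric sets
$K_k=P_\gamma T\Pi_{A_k}(B_{E(\Gamma,W)})$ satisfy $K_1+\dots+K_N\subseteq B_W$,
because $E(\Gamma,W)$ has the supremum norm. Hence some $A_k$ is not bad for
$\gamma$, and Lemma~\ref{lem:kupka} applies.
\end{proof}

\section{Diagonal reduction and proof of the main theorems}\label{sec:main}

\subsection{Diagonal reduction}

\begin{proposition}[Diagonal reduction]\label{prop:diagonal}
Let $\Gamma$ be infinite and let $\mathcal C$ be a family of copies of $X$ in
$Y$. Assume that either
\begin{enumerate}[label=(\alph*)]
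\item $E\in\{c_0,\ell_\infty\}$ and $\{U:(U,V)\in\mathcal C\}$ is selective on
$Y$, or
\item $E=\ell_1$ and $\{V^*:(U,V)\in\mathcal C\}$ is selective on $Y^*$.
\end{enumerate}
Then, for every operator $T$ on $E(\Gamma,Y)$ and every $\varepsilon>0$, there
are a large set $H$, a copy $(U,V)$ of $E(H,X)$ in $E(\Gamma,Y)$, and a diagonal
operator $D$ on $E(H,X)$ such that $\norm{UTV-D}\leq\varepsilon$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:rows} to $T$ in case (a), and to the adjoint $T^*$
on $\ell_\infty(\Gamma,Y^*)$ in case (b). We obtain a large set $H$ and
$(U_\gamma,V_\gamma)\in\mathcal C$ such that, for all $\gamma\in H$,
\[
\norm{U_\gamma P_\gamma T\,\Pi_{H\setminus\{\gamma\}}}\leq\varepsilon
\ \text{ in case (a)},\qquad
\norm{\Pi_{H\setminus\{\gamma\}}TJ_\gamma V_\gamma}\leq\varepsilon
\ \text{ in case (b)}.
\]
Here we used that the adjoint of the last operator is
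$V_\gamma^*P_\gamma T^*\Pi_{H\setminus\{\gamma\}}$.

Put $Uy=(U_\gamma y_\gamma)_{\gamma\in H}$, let $Vx$ be
$(V_\gamma x_\gamma)_{\gamma\in H}$ extended by zeros, and let
$D=\diag(U_\gamma P_\gamma TJ_\gamma V_\gamma)_{\gamma\in H}$. Then $(U,V)$ is a
copy of $E(H,X)$ in $E(\Gamma,Y)$. We have $V=\Pi_HV$, $U=U\Pi_H$ and
$\Pi_H=J_\gamma P_\gamma+\Pi_{H\setminus\{\gamma\}}$ for $\gamma\in H$.
Therefore
\begin{align*}
P_\gamma(UTV-D)&=U_\gamma P_\gamma T\,\Pi_{H\setminus\{\gamma\}}V,\\
(UTV-D)J_\gamma&=U\,\Pi_{H\setminus\{\gamma\}}TJ_\gamma V_\gamma.
\end{align*}
The norm of an operator $S$ on $E(H,X)$ is $\sup_\gamma\norm{P_\gamma S}$ in
case (a), and $\sup_\gamma\norm{SJ_\gamma}$ in case (b). The result follows.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proposition}[Transfer]\label{prop:transfer}
Under the assumptions of Proposition~\ref{prop:diagonal}, suppose that $X$ has
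the UPFP and that $Y\simeq X$. Then $E(\Gamma,X)$ has the UPFP and is primary.
\end{proposition}

\begin{proof}
Let $X$ have the $C$-PFP, and let $T$ be an operator on $E(\Gamma,Y)$. Take $H$,
$U$, $V$ and $D=\diag(D_\gamma)$ from Proposition~\ref{prop:diagonal}, with
$\varepsilon=1/(2C)$. For each $\gamma\in H$, the identity $I_X$ factors with
constant $C$ through $D_\gamma$ or through $I_X-D_\gamma$, and one of these
alternatives holds on a large set $G\subseteq H$. Since $UV=I$, replacing $T$
and $D$ by $I-T$ and $I-D$ does not change $\norm{UTV-D}$. We may thus assume
that
\[
\Phi_\gamma D_\gamma\Psi_\gamma=I_X,\qquad\norm{\Phi_\gamma}\leq C,\qquad
\norm{\Psi_\gamma}\leq1\qquad(\gamma\in G).
\]
Acting coordinatewise, these operators define $\Phi\colon E(H,X)\to E(G,X)$ and
$\Psi\colon E(G,X)\to E(H,X)$ with $\Phi D\Psi=I$ and
$\norm{\Phi}\norm{\Psi}\leq C$. Hence $\norm{\Phi UTV\Psi-I}\leq1/2$, so
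$\Phi UTV\Psi$ has an inverse of norm at most $2$. The identity of $E(G,X)$
therefore factors through $T$ with constant $2C$. As $E(G,X)$ is isometric to
$Z=E(\Gamma,X)$, and $Z\simeq E(\Gamma,Y)$, the space $Z$ has the UPFP.

Finally, let $P$ be a projection on $Z$. Passing to $I-P$ if necessary, we have
$APB=I_Z$ for some operators $A$ and $B$ on $Z$. Then $PBA$ is a projection onto
the subspace $PB(Z)\simeq Z$ of $P(Z)$. Since $|\N\times\Gamma|=|\Gamma|$, we
have $Z\simeq E(Z)$, and the decomposition method gives $P(Z)\simeq Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
If $X$ has finite cotype, take $Y=X$ and $\mathcal C=\{(I_X,I_X)\}$. If
$X\simeq\ell_p(X)$ with $1\leq p<\infty$, take $Y=\ell_p(X)$ and
$\mathcal C=\{(P_k,J_k):k\in\N\}$, noting that $\sum_k\norm{P_ky}^p=\norm{y}^p$.
In either case, Lemma~\ref{lem:signs} gives condition (a) of
Proposition~\ref{prop:diagonal}. Now apply Proposition~\ref{prop:transfer} with
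$\Gamma=\N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
If $X\simeq\ell_1(X)$, then $\ell_1(X)$ has the UPFP by isomorphic invariance,
and it is primary by the last paragraph of the proof of
Proposition~\ref{prop:transfer}.

If $X^*$ has finite cotype, take $Y=X$ and $\mathcal C=\{(I_X,I_X)\}$. In the
remaining cases, $X$ is isomorphic to $Y=\ell_p(X)$ with $1<p\leq\infty$ or to
$Y=c_0(X)$, and we take $\mathcal C=\{(P_k,J_k):k\in\N\}$. Let $q<\infty$ be the
exponent conjugate to $p$, with $q=1$ for $c_0$. The restriction of $y^*\in Y^*$
to the first $n$ coordinates has norm $(\sum_{k\leq n}\norm{J_k^*y^*}^q)^{1/q}$,
so $\sum_k\norm{J_k^*y^*}^q\leq\norm{y^*}^q$. In each case,
Lemma~\ref{lem:signs} gives condition (b) of Proposition~\ref{prop:diagonal},
and Proposition~\ref{prop:transfer} applies.
\end{proof}

\section{\texorpdfstring{The $\ell_1$-sums of $L_1$}{The l1-sums of L1}}
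\label{sec:L1}

We check that Proposition~\ref{prop:transfer} applies to $X=Y=L_1$. If
$B\subseteq[0,1]$ has positive measure, then $L_1(B)$ is isometric to $L_1$.
Through such an isometry, restriction to $B$ and extension by zero define a copy
$(U_B,V_B)$ of $L_1$ in itself, and $\norm{V_B^*h}=\norm{\one_Bh}_\infty$ for
$h\in L_\infty$.

\begin{lemma}\label{lem:L1selective}
The family of all the operators $V_B^*$ is selective on $L_\infty$.
\end{lemma}

\begin{proof}
Suppose that the conclusion of Definition~\ref{def:selective} fails for
$\varepsilon$ and $K_1,\dots,K_N$. Starting from $B_0=[0,1]$, we can then choose
$h_k\in K_k$ successively so that $B_k=B_{k-1}\cap\{|h_k|>\varepsilon\}$ has
positive measure. Almost everywhere on $B_N$,
\[
N\varepsilon^2\leq\sum_{k=1}^N|h_k|^2
=\E\Bigl|\sum_{k=1}^N\theta_kh_k\Bigr|^2\leq1.
\]
Thus $N\leq\varepsilon^{-2}$.
\end{proof}

The UPFP of $L_1$ is known: in \cite[Corollary 6.2]{A} it is derived from work
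of Kalton \cite{Ka} and Capon \cite{C}. For completeness we give a direct
version of their localisation argument. We use the classical fact that every
operator on real $L_1$ is a difference of two positive operators
\cite[Theorem IV.1.5]{S}.

\begin{lemma}\label{lem:L1UPFP}
The space $L_1$ has the $4$-PFP.
\end{lemma}

\begin{proof}
First let $R$ be a positive operator on $L_1$. Let $\mathcal D_n$ be the set of
dyadic intervals of length $2^{-n}$, and put
$a_n=\sum_{\Delta\in\mathcal D_n}\one_\Delta R^*\one_\Delta$. Since $R^*$ is
positive, $(a_n)$ decreases almost everywhere to some $a\geq0$ in $L_\infty$,
and $R^*\one_\Delta\geq a\one_\Delta$ for every dyadic interval $\Delta$. Thus
$\int_\Delta(Rf-af)\geq0$ for all such $\Delta$ and all $f\geq0$, so the
operator $f\mapsto Rf-af$ is positive. For $B\subseteq\Delta\in\mathcal D_n$ and
$f\in L_1(B)$, it follows that
\[
\int_B|Rf-af|\leq\int_\Delta\bigl(R|f|-a|f|\bigr)=\int_B(a_n-a)|f|.
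\]

An arbitrary operator $T$ on real or complex $L_1$ is a linear combination of at
most four positive operators. Adding the corresponding estimates, we obtain
$b\in L_\infty$ and functions $r_n$ decreasing to $0$ almost everywhere such that
\[
\int_B|Tf-bf|\leq\int_Br_n|f|
\qquad(B\subseteq\Delta\in\mathcal D_n,\ f\in L_1(B)).
\]
Choose $n$ so that $\{r_n\leq1/4\}$ has positive measure. This set has a subset
$B$ of positive measure, contained in one interval of $\mathcal D_n$, such that
either $|b|\geq1/2$ throughout $B$ or $|1-b|\geq1/2$ throughout $B$. Accordingly,
$U_BTV_B$ or $U_B(I-T)V_B$ is within $1/4$ of an operator whose inverse has norm
at most $2$. It therefore has an inverse of norm at most $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
For finite $\Gamma$, the space $\ell_1(\Gamma,L_1)$ is zero or isometric to
$L_1$, so Lemma~\ref{lem:L1UPFP} suffices. For infinite $\Gamma$, it has the UPFP
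and is primary by Lemmas~\ref{lem:L1selective} and~\ref{lem:L1UPFP} and
Proposition~\ref{prop:transfer}.

It remains to recall the classical isomorphism
$C[0,1]^*\simeq\ell_1(\mathfrak c,L_1)$. A maximal family of mutually singular
atomless Borel probability measures on $[0,1]$, chosen to have cardinality
$\mathfrak c$, identifies $C[0,1]^*$ with
$\ell_1(\mathfrak c)\oplus\ell_1(\mathfrak c,L_1)$. The first summand is absorbed
because $L_1$ is isomorphic to its direct sum with the scalar field.
\end{proof}

\section{Final discussion}\label{sec:final}

Proposition~\ref{prop:transfer} holds for every infinite $\Gamma$. Hence
Theorems~\ref{th:one} and~\ref{th:two} hold, with the same proofs, for sums over
any infinite index set, apart from the case $X\simeq\ell_1(X)$ of
Theorem~\ref{th:one}. This extension is indicated in \cite[Section 6]{A}. The
self-similarity hypotheses can also be weakened.

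\begin{remark}
Let $F$ have a normalised $1$-unconditional basis $(e_k)$, and let $X$ be a space
with the UPFP which is isomorphic to its $F$-sum $Y=F(X)$. In the notation of the
proof of Lemma~\ref{lem:signs}, with $W=Y$ and $Q_k=P_k$, we have
\[
\sum_{k=1}^NJ_kP_kw_k=\E\Bigl(\sum_{k=1}^N\theta_kJ_kP_k\Bigr)w_\theta\in B_Y,
\]
and so $\varepsilon\norm{e_1+\dots+e_N}\leq1$. This bounds $N$ unless $(e_k)$ is
equivalent to the unit vector basis of $c_0$. With that exception, the conclusion
of Theorem~\ref{th:two} holds for $X$.

The same identity for the adjoints, with $W=Y^*$ and $Q_k=J_k^*$, gives
$\varepsilon\norm{e_1^*+\dots+e_N^*}\leq1$. This bounds $N$ unless $(e_k)$ is
equivalent to the unit vector basis of $\ell_1$, in which case
$X\simeq\ell_1(X)$. Hence the conclusion of Theorem~\ref{th:one} holds for every
such $F$.
\end{remark}

The proof of Proposition~\ref{prop:diagonal} computes the norm of an operator
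from its rows or its columns, which is not possible for $\ell_p$-sums with
$1<p<\infty$. We therefore leave open the questions of \cite[Section 7]{A} about
such sums, and also the question of whether the UPFP passes to the sums
considered here with no further hypothesis on $X$.

\begin{thebibliography}{99}

\bibitem{A} A.~Acuaviva, \emph{Preservation of primariness under $\ell_1$-,
$c_0$-, and $\ell_\infty$-sums of Banach spaces}, arXiv:2606.26417 (2026).

\bibitem{AK} A.~Acuaviva and T.~Kania, \emph{Primariness and the primary
factorisation property}, arXiv:2605.21711 (2026).

\bibitem{C} M.~Capon, \emph{Primarit\'e de $\ell_p(L^1)$}, Math. Ann.
\textbf{250} (1980), 55--63.

\bibitem{D1} L.~Drewnowski, \emph{An extension of a theorem of Rosenthal on
operators acting from $\ell_\infty(\Gamma)$}, Studia Math. \textbf{57} (1976),
209--215.

\bibitem{D2} L.~Drewnowski, \emph{Rosenthal $\ell_\infty$-theorem revisited},
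Extracta Math. \textbf{36} (2021), 147--155.

\bibitem{Ka} N.~J.~Kalton, \emph{The endomorphisms of $L_p$ $(0\leq p\leq1)$},
Indiana Univ. Math. J. \textbf{27} (1978), 353--381.

\bibitem{Ku} J.~Kupka, \emph{A short proof and generalization of a measure
theoretic disjointization lemma}, Proc. Amer. Math. Soc. \textbf{45} (1974),
70--72.

\bibitem{P} A.~Pe{\l}czy\'nski, \emph{Projections in certain Banach spaces},
Studia Math. \textbf{19} (1960), 209--228.

\bibitem{R} H.~P.~Rosenthal, \emph{On relatively disjoint families of measures,
with some applications to Banach space theory}, Studia Math. \textbf{37} (1970),
13--36.

\bibitem{S} H.~H.~Schaefer, \emph{Banach lattices and positive operators},
Grundlehren Math. Wiss. \textbf{215}, Springer, 1974.

\end{thebibliography}

\end{document}
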